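\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theonn}{Theorem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hr}{\mathrm{H}}
\newcommand{\Wr}{\mathrm{W}}
\newcommand{\Ir}{\mathrm{I}}
\newcommand{\Ibf}{\mathbf{I}}
\newcommand{\Wbf}{\mathbf{W}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\fm}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\sign}{sign}
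\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}

\title{Signature chains and Witt groups of real curves and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Lerbet's theorems on the twisted Witt groups of smooth
real curves and surfaces, and on the top Witt group in dimension at most three.
We work directly in the Gersten--Witt complex and read the signature of a form
on a curve as a chain whose boundary is, up to sign, twice the residue. With
classical facts on forms over function fields, this replaces the comparison
theorems for $\Ibf^*$-cohomology on which the known proofs rest.
\end{abstract}

\maketitle

\section{Introduction}

In this article, a real variety is a connected separated $\Rb$-scheme of finite
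type. Let $X$ be a smooth real variety of dimension $d\geq 1$ and let $\Lc$ be a
line bundle on $X$. Balmer \cite{Bal00} attaches to these data the shifted and
twisted Witt groups $\Wr^i(X,\Lc)$. The group $\Wr(X,\Lc)=\Wr^0(X,\Lc)$ is that
of $\Lc$-valued symmetric forms. We write $M=X(\Rb)$, denote by $\Zb(\Lc)$ the
orientation local system of $\Lc$ on $M$, and consider the hypothesis
\begin{itemize}
\item[$(*)$] $X$ is not proper, or $M$ is not empty.
\end{itemize}

The untwisted group $\Wr(X)$ was determined for curves by Knebusch \cite{Kne76}
and Monnier \cite{Mon02}, and for projective surfaces by Sujatha \cite{Suj90}.
Barge and Ojanguren \cite{BO87} computed $\Wr^2(X)$ for affine surfaces. Lerbet
\cite{Ler26b} recently extended these results to arbitrary twists and shifts.
The three theorems below are his main results, and our contribution is a simpler
proof of each. We put $\Ch^*=\mathrm{CH}^*/2$, and \'etale cohomology has
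coefficients in $\Zb/2$.

\begin{theonn}[Theorem \ref{theo:top}]
Suppose that $d\leq 3$. If $(*)$ holds, there is a canonical isomorphism
\[\Wr^d(X,\Lc)\cong\Hr^d(M,\Zb(\Lc))/d_\Lc\Hr^{d-1}_\alg(M,\Zb/2),\]
where $d_\Lc$ is the Bockstein of $\Zb(\Lc)\to\Zb/2$ and $\Hr_\alg^{d-1}$ is
spanned by the classes of algebraic curves. Otherwise $\Wr^d(X,\Lc)$ is the
cokernel of the twisted Steenrod square $\Sq^2_\Lc:\Ch^{d-1}(X)\to\Ch^d(X)$.
\end{theonn}

\begin{theonn}[Theorem \ref{theo:curve}]
Let $X$ be a geometrically connected curve. Let $g$ be the genus of its smooth
compactification and $c$ the number of complex points at infinity. Suppose that
$\Lc$ is not a square or that $M\neq\emptyset$. If $(*)$ holds, the signature
gives an exact sequence, split over its image,
\[0\to(\Zb/2)^{g+c}\to\Wr(X,\Lc)\to\Hr^0(M,\Zb(\Lc)).\]
Otherwise $\Wr(X,\Lc)\simeq(\Zb/2)^{g+1}$.
\end{theonn}

The remaining case is also treated in Theorem \ref{theo:curve}; see Remark
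\ref{rema:exception}.

\begin{theonn}[Theorems \ref{theo:W1}, \ref{theo:W0} and \ref{theo:torsion}]
Let $X$ be a surface.
\begin{enumerate}
\item If $\Lc$ is not a square, the sequence
\[0\to\Hr^0(X,\Ibf^2_\Lc)\to\Wr(X,\Lc)\to\Hr^1_\et(X)
\xrightarrow{\cup c_1(\Lc)}\Hr^3_\et(X)\]
is exact, and the torsion subgroup of $\Wr(X,\Lc)$ is given by an explicit
formula in terms of mod $2$ \'etale cohomology.
\item For every $\Lc$, there is an exact sequence
\[0\to\Coker\partial^{0,1}\to\Wr^1(X,\Lc)\to
\Ker\Sq^2_\Lc/(\Zb/2\cdot c_1(\Lc))\to 0,\]
where $\partial^{0,1}:\Hr^0(X,\Ibf/\Ibf^2)\to\Hr^1(X,\Ibf^2_\Lc)$ is the
connecting map and $\Sq^2_\Lc(x)=x^2+x\cdot c_1(\Lc)$ for $x\in\Ch^1(X)$.
\end{enumerate}
\end{theonn}

The proofs in \cite{Ler26b} pass through sheaf cohomology. They use the Milnor
conjecture, the Bloch--Ogus spectral sequence, the comparison theorems of
\cite{CTS96}, \cite{Jac17} and \cite[Theorem 3.5]{Ler26a}, a splitting theorem
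from \cite{BL26}, and the computation of Bockstein operations in
$\Ibf^*$-cohomology by Totaro and Asok--Fasel. We replace all of these by direct
arguments. On a curve, the signature of a form is a $1$-chain, and every even
chain occurs. Forms of even rank therefore impose the relations of $0$-th
homology, while forms of rank one impose the Bocksteins of algebraic curves.
This is the first theorem, and the sequence for $\Wr^1$ follows at once. The
second theorem becomes an Euler characteristic count on $X(\Cb)$ modulo
conjugation. For $\Wr^0$ of a surface we use the Gysin sequence of one smooth
divisor and then correct signatures modulo $8$. Only this last step needs
Merkurjev's theorem, the degree $2$ case of the Milnor conjecture.

Several ingredients have a history. The compatibility of signatures with
residues underlies the real cycle class map \cite{Jac17,HWXZ21}. Moving real
points along curves, and removing complex points by norms and divisibility, is
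how Colliot-Th\'el\`ene and Ischebeck \cite{CTI81} studied zero-cycles.
Quadratic analogues appear in \cite{BO87} and \cite[\S5]{Fas11}, and Proposition
\ref{prop:ZB} recovers \cite[Theorem 3.5]{Ler26a}. Karoubi, Schlichting and
Weibel \cite{KSW16} relate Witt groups of curves to the topology of $X(\Cb)$
with its involution, by way of $\mathrm{KO}$-theory. The final count of torsion
follows Sujatha's method, as it does in \cite{Ler26b}.

\subsubsection*{Contents}
Section \ref{sec:prelim} states the classical results that we use. Section
\ref{sec:top} computes the top Witt group. Sections \ref{sec:curves} and
\ref{sec:surfaces} deal with curves and surfaces.

\section{Preliminaries}\label{sec:prelim}

\subsection{Forms over function fields}

Let $U$ be a smooth real variety of dimension $e$ with function field $K$, and
let $\Nc$ be a line bundle on $U$. A nonzero rational section $\sigma$ of $\Nc$
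defines a rank one form $\fm\sigma\in\Wr(K,\Nc)$. We put
$\Ir^n(K,\Nc)=\Ir^n(K)\fm\sigma$, where $\Ir(K)$ is the ideal of forms of even
rank.

A \emph{step section} of $\Zb(\Nc)$ is a section over $U'(\Rb)$ for some dense
Zariski open $U'\subseteq U$, considered up to shrinking $U'$. The signature of
a form $q\in\Wr(K,\Nc)$ is a step section $\sign q$. By Pfister's local-global
principle and the Artin--Lang theorem, $\sign q=0$ if and only if $q$ is torsion.

\begin{lem}\label{lem:field}
The signature, from $\Ir^n(K,\Nc)$ to the group of step sections of
$2^n\Zb(\Nc)$, is injective if $n>e$ and surjective if $n\geq e$.
\end{lem}

\begin{proof}
This is classical. We may assume that $\Nc$ is trivial. The field $K(\sqrt{-1})$
is $C_e$, so $\Ir^{e+1}(K(\sqrt{-1}))=0$. By a theorem of Elman and Lam
(\cite{EL76}, \cite[\S35]{EKM08}), this vanishing implies that $\Ir^{e+1}(K)$ is
torsion free and equal to $2\Ir^e(K)$. Injectivity follows.

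Step functions are semialgebraic, so they are integral combinations of indicator
functions $\chi$ of sets $\{f_1>0,\ldots,f_N>0\}$ with $N\geq n$. The form
$\bigotimes_i\fm{1,f_i}$ has signature $2^N\chi$ and lies in
$\Ir^N(K)=2^{N-n}\Ir^n(K)$. Hence $2^n\chi$ is the signature of an element of
$\Ir^n(K)$.
\end{proof}

The discriminant $e_1$ and the Clifford invariant $e_2$ give isomorphisms
\[\Ir(K,\Nc)/\Ir^2(K,\Nc)\cong K^\times/K^{\times2},\qquad
\Ir^2(K,\Nc)/\Ir^3(K,\Nc)\cong\Br(K)[2]\]
that do not depend on $\sigma$. The second is Merkurjev's theorem \cite{Mer81}.
For $n=1,2$ and $q\in\Ir^n(K,\Nc)$, the value of $e_n(q)$ at a general real
point is $2^{-n}\sign q$ mod $2$, as one checks on Pfister forms.

\subsection{The Gersten--Witt complex}\label{sub:GW}

Put $F=\Rb(X)$. The Gersten--Witt complex has degree $p$ term
\[\bigoplus_{x\in X^{(p)}}\Wr(\kappa(x),\det N_x\otimes\Lc),\]
where $N_x$ is the normal space at $x$. Its cohomology groups are denoted by
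$\Hr^p(X,\Wbf_\Lc)$, and they equal $\Wr^p(X,\Lc)$ for $p\leq d\leq3$
\cite{BW02}. The subgroups $\Ir^{n-p}$ form a subcomplex, with cohomology
$\Hr^p(X,\Ibf^n_\Lc)$. We need the standard descriptions of the first and last
differentials \cite{Fas08}.

\subsubsection*{The first differential}
Let $C$ be a prime divisor with local equation $t$, and let $\lambda$ generate
$\Lc$ at the generic point of $C$. Write $q\in\Wr(F,\Lc)$ as
$(q_1+\fm tq_2)\fm\lambda$, where $q_1$ and $q_2$ are diagonal with unit
entries. In the trivialisation given by $t$ and $\lambda$, the residue
$\partial_Cq$ is $q_2|_C$. Modulo $2$, its rank is $v_C(\sigma)$ if
$q=\fm\sigma$, and $v_C(e_1(q))$ if $q$ has even rank. If $q\in\Ir^2(F,\Lc)$,
then $e_1(\partial_Cq)$ is the residue of the Brauer class $e_2(q)$. Near a
general real point of $C$, the signature of $q$ is $\sign q_1\pm\sign q_2$
according to the sign of $t$. Thus
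\begin{equation}\label{eq:jump}
(\sign q)_{t>0}-(\sign q)_{t<0}=2\sign\partial_Cq.
\end{equation}

If all residues of $\fm\sigma+q'$ have even rank, with $q'\in\Ir(F,\Lc)$, then
$\dv\sigma+\dv e_1(q')$ is even, so $\Lc$ is a square. Conversely, a square
carries a rank one form defined on all of $X$.

\subsubsection*{The last differential}
Put $\Lambda=\Lc\otimes\omega_X^{-1}$. Since $\Wr(\Rb)=\Zb$ and
$\Wr(\Cb)=\Zb/2$, the term of degree $d$ is
\[Z=\bigoplus_{x\ \mathrm{real}}\Zb(\Lambda)_x\ \oplus
\bigoplus_{x\ \mathrm{complex}}\Zb/2.\]
We speak of the real and complex parts of an element of $Z$. Let $C\subseteq X$
be an integral curve with normalisation $\nu:\Gamma\to X$. Its summand in degree
$d-1$ is $\Wr(\Rb(C),\omega_\Gamma\otimes\nu^*\Lambda)$, whose elements we call
\emph{forms on $C$}. To compute $\partial q\in Z$, one takes the residues of $q$
at the closed points of $\Gamma$ and transfers them to $X$. A complex point of
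$\Gamma$ above a real point of $X$ contributes nothing, since every homomorphism
$\Wr(\Cb)\to\Wr(\Rb)$ is zero.

\section{The top shifted Witt group}\label{sec:top}

Let $B\subseteq Z$ be generated by the elements $\partial q$, where $q$ runs
over the forms of even rank on all integral curves. Thus
$Z/B=\Hr^d(X,\Ibf^d_\Lc)$. The rank identifies $Z/2Z$ with the zero-cycles mod
$2$, and it sends $\partial q$ to $\nu_*\dv e_1(q)$ when $q$ has even rank. As
every function is a discriminant,
\begin{equation}\label{eq:chow}
(Z/B)/2=\Ch^d(X).
\end{equation}
For a form $\fm\sigma$ of rank one on $C$, the image of $\partial\fm\sigma$ in
$\Ch^d(X)$ is
\begin{equation}\label{eq:sq}
\nu_*\dv\sigma=\nu_*c_1(\omega_\Gamma\otimes\nu^*\omega_X^{-1})
+c_1(\Lc)\cdot[C]=\Sq^2_\Lc[C].
\end{equation}
The last equality is the usual formula for the Steenrod square in terms of a
resolution \cite{Bro03}, with $\Sq^2_\Lc=\Sq^2+c_1(\Lc)\cdot(-)$.

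Poincar\'e duality identifies $\Hr^i(M,\Zb(\Lc))$ with the Borel--Moore homology
group $\Hr^{\mathrm{BM}}_{d-i}(M,\Zb(\Lambda))$, compatibly with Bocksteins.
Taking the class of the real part therefore defines a map
\[\cl:Z\to\Hr^d(M,\Zb(\Lc)).\]
The classes $[C(\Rb)]=\nu_*[\Gamma(\Rb)]$ span $\Hr^{d-1}_\alg(M,\Zb/2)$.

A step section of $\Zb(\omega_\Gamma\otimes\nu^*\Lambda)$ consists of finitely
many oriented arcs of $\Gamma(\Rb)$, each weighted by a section of
$\Zb(\nu^*\Lambda)$. In other words, it is a Borel--Moore $1$-chain. We may push
it forward to $M$ because $\nu$ is finite.

\begin{lem}\label{lem:chain}
Let $q$ be a form of rank $r$ on $C$. The boundary of the chain $\nu_*\sign q$
is $-2$ times the real part of $\partial q$. Consequently
$\cl(\partial q)=r\,d_\Lc[C(\Rb)]$.
\end{lem}

\begin{proof}
Let $t$ be a parameter at a real point of $\Gamma$, and orient by $dt$. If a
chain has weights $n_-$ on $t<0$ and $n_+$ on $t>0$, its boundary has weight
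$n_--n_+$ at that point. So the first claim is (\ref{eq:jump}) on $\Gamma$.
Modulo $2$, the chain $\sign q$ is $r[\Gamma(\Rb)]$. The Bockstein of a mod $2$
cycle is half the boundary of an integral lift, and its sign is irrelevant since
it is killed by $2$. This gives the second claim.
\end{proof}

\begin{lem}\label{lem:complex}
If $(*)$ holds, every complex point of $X$, viewed in $Z$, is equal to
$\partial q$ for some form $q$ of even rank and zero signature on some curve.
\end{lem}

\begin{proof}
Let $\pi:X_\Cb\to X$ be the projection and let $z\in X_\Cb$ lie above the given
point. Compactify the component of $X_\Cb$ containing $z$. If $M\neq\emptyset$,
then $X_\Cb$ is connected and we let $w$ be a point above a real point.
Otherwise we let $w$ be a point at infinity. Join $z$ and $w$ by an irreducible
curve \cite[\S6]{Mum70}, and lift them to points $z'$ and $w'$ of its smooth
projective model $D$. The group $\Pic^0(D)$ is divisible, so
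$z'-w'=2E+\dv u$ for a divisor $E$ and a function $u\in\Cb(D)^\times$.

Let $C\subseteq X$ be the image of the part of $D$ lying over $X_\Cb$, and let
$f\in\Rb(C)$ be the norm of $u$. Either $f$ is a sum of two squares or $\Rb(C)$
contains $\Cb$. In both cases $q=\fm{1,-f}\fm\sigma$ has zero signature, for any
$\sigma$. By Lemma \ref{lem:chain}, $\partial q$ has no real part. Its complex
part is that of $\nu_*\dv f$ mod $2$. This cycle is the pushforward to $X$ of
the part of $\dv u$ lying over $X_\Cb$, so its complex part mod $2$ is $\pi(z)$.
\end{proof}

\begin{prop}\label{prop:ZB}
If $(*)$ holds, then $\cl$ induces an isomorphism $Z/B\cong\Hr^d(M,\Zb(\Lc))$.
If $M$ is empty, then $Z/B=\Ch^d(X)$.
\end{prop}

\begin{proof}
If $M$ is empty, then $2Z=0$ and we apply (\ref{eq:chow}). Now assume $(*)$.
Lemma \ref{lem:chain} gives $B\subseteq\Ker\cl$.

The group $\Hr_0^{\mathrm{BM}}(M,\Zb(\Lambda))$ is the direct sum, over the
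compact components of $M$, of the monodromy coinvariants of $\Zb(\Lambda)$.
Hence $\cl$ is onto. Its kernel is generated by the complex points, which lie in
$B$ by Lemma \ref{lem:complex}, and by the boundaries of paths weighted by a
section of $\Zb(\Lambda)$. Here we need paths joining two points, in every
homotopy class, and one proper path going to infinity in each noncompact
component. All of these can be chosen semialgebraic \cite[\S2.5]{BCR98}. For the
former, subdivide into small pieces. For the latter, apply the curve selection
lemma in a compactification of $X$.

A semialgebraic path lies on finitely many algebraic curves. After subdivision,
it is thus a sum of chains $\nu_*\tau$, where $\tau$ is a weighted arc on the
normalisation of an integral curve $C$. By Lemma \ref{lem:field} with $n=e=1$,
there is a form $q$ of even rank on $C$ with $\sign q=-2\tau$. By Lemma
\ref{lem:chain}, the boundary of $\nu_*\tau$ is the real part of $\partial q$.
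Both $\partial q$ and its complex part lie in $B$, so this boundary does too.
\end{proof}

\begin{theo}\label{theo:top}
There is a canonical isomorphism
\[\Hr^d(X,\Wbf_\Lc)\cong\Hr^d(M,\Zb(\Lc))/d_\Lc\Hr_\alg^{d-1}(M,\Zb/2)\]
if $(*)$ holds, and $\Hr^d(X,\Wbf_\Lc)\cong\Coker\Sq^2_\Lc$ otherwise. For
$d\leq3$, this group is $\Wr^d(X,\Lc)$.
\end{theo}

\begin{proof}
The group $\Hr^d(X,\Wbf_\Lc)$ is the quotient of $Z/B$ by the elements
$\partial\fm\sigma$, one for each integral curve $C$. Under the isomorphisms of
Proposition \ref{prop:ZB}, this element becomes $d_\Lc[C(\Rb)]$ in the first
case, by Lemma \ref{lem:chain}. It becomes $\Sq^2_\Lc[C]$ in the second, by
(\ref{eq:sq}).
\end{proof}

\begin{cor}\label{cor:inj}
The map $Z/B\to\Ch^d(X)$ is injective on elements killed by $2$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:ZB}, $Z/B$ is a direct sum of copies of $\Zb$ and
$\Zb/2$. By (\ref{eq:chow}), the map is reduction mod $2$.
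\end{proof}

\section{Curves}\label{sec:curves}

Let $X$ be a geometrically connected smooth real curve with smooth
compactification $Y$ of genus $g$, and let $c$ be the number of complex points
of $Y\setminus X$. Put $b=g+c$ if $(*)$ holds and $b=g+1$ otherwise. Let
$\Ir(X,\Lc)\subseteq\Wr(X,\Lc)$ be the subgroup of forms of even rank.

\begin{theo}\label{theo:curve}
The signature gives a split exact sequence
\[0\to(\Zb/2)^b\to\Ir(X,\Lc)\to2\Hr^0(M,\Zb(\Lc))\to0.\]
If $\Lc$ is not a square, then $\Wr(X,\Lc)=\Ir(X,\Lc)$. If $\Lc$ is a square,
the kernel of the signature on $\Wr(X,\Lc)$ is $(\Zb/2)^b$ when
$M\neq\emptyset$, and $\Wr(X,\Lc)\simeq\Zb/4\oplus(\Zb/2)^{b-1}$ when
$M=\emptyset$.
\end{theo}

\begin{proof}
By Lemma \ref{lem:field}, a form in $\Ir(F,\Lc)$ of zero signature is determined
by its discriminant $f$. The possible discriminants are the functions that are
nonnegative on $M$, each being realised by $\fm{1,-f}\fm\sigma$. At a real
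point, the residue of such a form vanishes by (\ref{eq:jump}), and $f$ has even
order. At a complex point, the residue is the order of $f$ mod $2$. So the
kernel of the signature on $\Ir(X,\Lc)$ is the group of square classes of
nonnegative functions with even divisor. This is the group of \'etale double
covers of $X$ that split over every real point.

By Riemann's existence theorem, these are the conjugation-equivariant double
covers of $X(\Cb)$ for which conjugation acts trivially on the fibres over $M$.
Equivalently, they are the double covers of the quotient $S$ of $X(\Cb)$ by
conjugation. The kernel is therefore $\Hr^1(S,\Zb/2)$.

Now $S$ is a connected surface with boundary $M$. Since $Y(\Rb)$ is a union of
circles, the quotient of $Y(\Cb)$ has Euler characteristic $1-g$. We obtain $S$
from it by removing $c$ interior points and some boundary points, so
$\chi(S)=1-g-c$. The group $\Hr^2(S,\Zb/2)$ is zero unless $S$ is closed, that
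is, unless $(*)$ fails. In that case it is $\Zb/2$ and $c=0$. Hence
$\dim\Hr^1(S,\Zb/2)=b$.

For surjectivity we may assume $M\neq\emptyset$. By Lemma \ref{lem:field}, any
element of $2\Hr^0(M,\Zb(\Lc))$ is the signature of a form in $\Ir(F,\Lc)$. Its
real residues vanish by (\ref{eq:jump}), and Lemma \ref{lem:complex} removes the
complex ones without changing the signature. The sequence splits because its
last term is free.

By \S\ref{sub:GW}, forms of odd rank exist only when $\Lc$ is a square, and we
may then take $\Lc$ trivial. If $M\neq\emptyset$, they have nonzero signature.
If $M=\emptyset$, then $\Wr(X)$ is generated by $\Ir(X)=(\Zb/2)^b$ and $\fm1$.
The latter has order $4$, since $\fm{1,1}$ has discriminant
$-1\notin F^{\times2}$.
\end{proof}

\begin{rema}\label{rema:exception}
In \cite[Theorem 4.6]{Ler26b}, the bundle $\Lc$ is assumed not to be a square.
The version in the introduction of that paper omits this hypothesis, and one
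must then exclude the case where $\Lc$ is a square and $M$ is empty. Indeed, the
affine conic $x^2+y^2+1=0$ has $g+c=1$ and Witt group $\Zb/4$.
\end{rema}

\section{Surfaces}\label{sec:surfaces}

Let $X$ be a smooth real surface. It is quasi-projective, so by Bertini's
theorem $\Pic(X)$ is generated by smooth curves. By Kummer theory,
$\Hr^1_\et(X)$ is the group of classes in $F^\times/F^{\times2}$ with even
divisor, which is also $\Hr^0(X,\Ibf/\Ibf^2)$.

\subsection{The first shifted Witt group}

The quotient of the Gersten--Witt complex by the subcomplex for $\Ibf^2_\Lc$ is
the two-term complex
\[Q:\quad\Wr(F,\Lc)/\Ir^2(F,\Lc)\to\Div(X)/2.\]
Its differential sends $\fm\sigma$ to $\dv\sigma$, and a form $q$ of even rank
to $\dv e_1(q)$. Thus $\Hr^1(Q)=\Ch^1(X)/(\Zb/2\cdot c_1(\Lc))$. If $\Lc$ is not
a square, then $\Hr^0(Q)=\Hr^1_\et(X)$. If it is, then $\Hr^0(Q)$ is generated
by $\Hr^1_\et(X)$ and the image of a rank one form in $\Wr(X,\Lc)$. In the long
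exact sequence
\begin{multline}\label{eq:les}
0\to\Hr^0(X,\Ibf^2_\Lc)\to\Wr(X,\Lc)\to\Hr^0(Q)\xrightarrow{\delta}
\Hr^1(X,\Ibf^2_\Lc)\\
\to\Wr^1(X,\Lc)\to\Hr^1(Q)\xrightarrow{\delta'}Z/B,
\end{multline}
the map $\delta$ therefore has the same image as its restriction
$\partial^{0,1}$ to $\Hr^1_\et(X)$.

\begin{theo}\label{theo:W1}
There is an exact sequence
\[0\to\Coker\partial^{0,1}\to\Wr^1(X,\Lc)\to
\Ker\Sq^2_\Lc/(\Zb/2\cdot c_1(\Lc))\to0,\]
where $\Sq^2_\Lc:\Ch^1(X)\to\Ch^2(X)$ is given by $x\mapsto x^2+x\cdot c_1(\Lc)$.
\end{theo}

\begin{proof}
The image of $\delta'$ is killed by $2$. By Corollary \ref{cor:inj}, $\delta'$
has the same kernel as its composite with $Z/B\to\Ch^2(X)$. By (\ref{eq:sq}) and
adjunction, this composite sends a smooth curve $C$ to $C^2+C\cdot c_1(\Lc)$.
Smooth curves generate $\Ch^1(X)$ and squaring is additive mod $2$, so the
formula holds for all classes. We conclude by (\ref{eq:les}).
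\end{proof}

\subsection{The unshifted Witt group}

We use two standard facts from \'etale cohomology \cite[\S3]{CT95}. The first is
purity. For $U\subseteq X$ dense open, $\Br(U)[2]$ consists of the classes in
$\Br(F)[2]$ with no residue along the curves of $U$, and it is a quotient of
$\Hr^2_\et(U)$. The second is the Gysin sequence of a smooth divisor $i:D\to X$,
\begin{equation}\label{eq:gysin}
\Hr^2_\et(X\setminus D)\to\Hr^1_\et(D)\xrightarrow{i_*}\Hr^3_\et(X).
\end{equation}
It is exact, its first map is the residue, and
$i_*(\alpha|_D)=\alpha\cup c_1(\mathcal O(D))$.

The next lemma is due to Krasnov \cite{Kra94} and van Hamel \cite{vH00}. We
include the short proof; compare \cite[Remark 1.6 (ii)]{BeW20}.

\begin{lem}\label{lem:separate}
Evaluation at real points $\Br(X)[2]\to\Hr^0(M,\Zb/2)$ is surjective.
\end{lem}

\begin{proof}
Let $G=\mathrm{Gal}(\Cb/\Rb)$. There is a natural isomorphism
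$\Hr^2_\et(X)\cong\Hr^2_G(X(\Cb),\Zb/2)$ \cite{Cox79}. A component $V$ of $M$ is
a closed invariant submanifold of $X(\Cb)$ of codimension $2$, so it has a class
in this group. This class vanishes at real points outside $V$. At a point of
$V$, it is the Euler class of the normal space, which is twice the sign
representation. That Euler class is the nonzero element of $\Hr^2(G,\Zb/2)$.
\end{proof}

\begin{lem}\label{lem:correct}
Let $q\in\Ir(F,\Lc)$ be a form all of whose residues lie in $\Ir^2$. Then there
exists $q'\in\Wr(X,\Lc)$ with $q'\equiv q$ mod $\Ir^2(F,\Lc)$. If $4$ divides
$\sign q$, we may take $\sign q'=0$. If $8$ divides $\sign q$, we may also take
$q'\equiv q$ mod $\Ir^3(F,\Lc)$.
\end{lem}

\begin{proof}
The residues of $q$ have signature divisible by $4$. By (\ref{eq:jump}), the
reduction of $\sign q$ mod $8$ extends across curves, outside a finite subset of
$M$. Since a punctured disc is connected, it extends to a section $\theta$ of
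$2\Zb(\Lc)/8\Zb(\Lc)$ on all of $M$.

Define $\tau\in\Hr^0(M,\Zb(\Lc))$ as follows. On a component where $\theta$ has
local values $\pm2$, let $\tau$ be its unique lift with local values $\pm2$. On
the other components $\theta$ is $0$ or $4$, and we put $\tau=0$.

By Lemma \ref{lem:separate}, some $\beta\in\Br(X)[2]$ is nonzero exactly on the
components where $\theta=4$. Choose $p\in\Ir^2(F,\Lc)$ with $e_2(p)=\beta$,
taking $p=0$ if there is no such component. Then $\sign(q-p)-\tau$ is divisible
by $8$. By Lemma \ref{lem:field}, it is the signature of some
$p'\in\Ir^3(F,\Lc)$. Put $q'=q-p-p'$.

The residues of $p$ lie in $\Ir^2$ because $\beta$ is unramified, and so do
those of $q$ and $p'$. Since $\sign q'=\tau$ has no jumps, the residues of $q'$
also have zero signature. They vanish by Lemma \ref{lem:field} with $e=1$ and
$n=2$. Thus $q'\in\Wr(X,\Lc)$. Finally, $\tau=0$ if $4$ divides $\sign q$, and
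also $p=0$ if $8$ does.
\end{proof}

\begin{theo}\label{theo:W0}
If $\Lc$ is not a square, the following sequence is exact:
\[0\to\Hr^0(X,\Ibf^2_\Lc)\to\Wr(X,\Lc)\xrightarrow{e_1}\Hr^1_\et(X)
\xrightarrow{\cup c_1(\Lc)}\Hr^3_\et(X).\]
\end{theo}

\begin{proof}
By (\ref{eq:les}), only exactness at $\Hr^1_\et(X)$ remains. After multiplying
$\Lc$ by a square, we may assume that it has a section $\sigma$ with smooth zero
divisor $D$. Let $\alpha\in\Hr^1_\et(X)$ be the class of $a\in F^\times$. The
forms in $\Ir(F,\Lc)$ with discriminant $\alpha$ are the forms
\[q=\fm{1,-a}\fm\sigma-p,\qquad p\in\Ir^2(F,\Lc).\]
Since $\dv a$ is even, the first term has no residue outside $D$. Along a
component $C$ of $D$, its residue has even rank and discriminant $\alpha|_C$.
Hence all residues of $q$ lie in $\Ir^2$ if and only if $e_2(p)$ has residue
$\alpha|_C$ along each component $C$ of $D$ and no other residue.

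The map $e_2$ is onto, and $\Hr^1_\et(D)$ injects into
$\bigoplus_C\Hr^1_\et(\Rb(C))$. By purity, such a $p$ therefore exists if and
only if $\alpha|_D$ is the residue of a class in $\Hr^2_\et(X\setminus D)$. By
(\ref{eq:gysin}), this means that $\alpha\cup c_1(\Lc)=0$. By Lemma
\ref{lem:correct}, such a $p$ exists if and only if $\alpha$ is the discriminant
of an element of $\Wr(X,\Lc)$.
\end{proof}

Let $s$ be the number of components of $M$ and put $k=\dim\Br(X)[2]$. Let
$J\subseteq\Hr^1_\et(X)$ be the group of classes $\alpha$ that vanish at all
real points and satisfy $\alpha\cup c_1(\Lc)=0$. Put $j=\dim J$, and let $l$ be
the dimension of the kernel of $(-1)\cup(-):J\to\Br(X)[2]$.

\begin{theo}\label{theo:torsion}
Suppose that $\Lc$ is not a square. The torsion subgroup $T$ of $\Wr(X,\Lc)$ is
the kernel of the signature $\Wr(X,\Lc)\to\Hr^0(M,\Zb(\Lc))$. It is a direct
summand, and
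\[T\simeq(\Zb/4)^{j-l}\oplus(\Zb/2)^{k-s+2l-j}.\]
\end{theo}

\begin{proof}
The kernel of the signature is the torsion subgroup, and its image is free, so
$T$ is a direct summand. The discriminant maps $T$ into $J$. It is onto by
Theorem \ref{theo:W0} and the second assertion of Lemma \ref{lem:correct}. Its
kernel is $T_2=T\cap\Ir^2(F,\Lc)$.

The Clifford invariant maps $T_2$ to the kernel of
$\Br(X)[2]\to\Hr^0(M,\Zb/2)$. This map is injective by Lemma \ref{lem:field}
with $n=3$, and surjective by the last assertion of Lemma \ref{lem:correct}. So
$T_2\simeq(\Zb/2)^{k-s}$ by Lemma \ref{lem:separate}, and $T$ has order
$2^{k-s+j}$.

For $q\in T$ we have $2q\in T_2$ and $e_2(2q)=(-1)\cup e_1(q)$. Hence $4T=0$ and
$2T\simeq(\Zb/2)^{j-l}$. Together with the order of $T$, this gives the formula.
\end{proof}

\begin{rema}
In \cite[Proposition 5.9]{Ler26b}, the exponent of $\Zb/2$ is printed with $s-k$
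in place of $k-s$. The order of $T$ is the product of those of $T_2$ and $J$,
which gives the sign above.
\end{rema}

\end{document}
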